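\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\partial}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\im}{\mathop{\rm im}\nolimits}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pr}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{flushleft}
\Large\bf Polynomial Forms of Realizations\\ of Real and Complex Lie Algebras
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which realizations of a finite-dimensional real or complex Lie algebra by vector fields can be written with polynomial coefficients, the number of variables being arbitrary. Such a form exists if and only if the coefficients of the linear dependences between the basis vector fields can be made rational. Nothing is assumed about the algebra, and the realization need not be transitive. In particular, every finite-dimensional Lie algebra of rational vector fields has a polynomial form. Additional variables are sometimes unavoidable, but none are needed for actions of complex linear algebraic groups on unirational varieties. We apply the criterion to all realizations of real Lie algebras of dimension at most four.
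\end{abstract}

\section{Introduction}

A list of realizations of a Lie algebra is useful only if its entries can be written in simple functions. Popovych, Boyko, Nesterenko and Lutfullin~\cite{PBNL} listed the realizations of all real Lie algebras of dimension at most four in any number of variables. Besides polynomials, their tables contain exponentials, logarithms, radicals, tangents and secants. Some of these functions come only from the choice of coordinates. For example, the realization of $so(3)$ on the sphere becomes linear once the radius is added as a third variable. The authors of~\cite{PBNL} ask when a realization can be reduced to a linear form.

Linear forms already fail to exist for $\langle\p_x,x\p_x,x^2\p_x\rangle$, and no bound on the degree works even for the three-dimensional abelian algebra (Section~6). The question that makes sense in general is therefore this: \emph{which realizations have a polynomial form?} We answer it for all finite-dimensional Lie algebras over $\R$ and $\C$.

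Choose among the basis vector fields a maximal set that is linearly independent at a generic point, and express the other fields through it. Theorem~1 says that a polynomial form exists exactly when the coefficients of these expressions are rational in some coordinates. As in~\cite{PBNL}, variables that do not occur in the vector fields may be added. Theorem~2 says that none have to be added for algebraic actions on complex unirational varieties, which include all homogeneous spaces of connected complex linear algebraic groups.

Section~2 reviews earlier work. The definitions and the criterion are given in Section~3, and the criterion is proved in Section~4. Section~5 treats polynomial forms in the original number of variables. Section~6 contains examples, Section~7 compares the criterion with the tables of~\cite{PBNL}, and Section~8 lists what remains open.

\section{On coefficients of realizations}

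Lie~\cite{Lie} conjectured that every finite-dimensional transitive Lie algebra of complex vector fields can be written by means of polynomials and exponentials of linear functions. Draisma~\cite{Dr1,Dr2} proved this for a class of algebras by an explicit realization formula. His formula gives polynomials when the isotropy subalgebra has a complementary subalgebra acting nilpotently. He also pointed out polynomial realizations that the formula does not seem to produce.

Nilpotent transitive algebras have polynomial forms by Grabowski~\cite{Gra}, and solvable ones are treated, with exponentials, in~\cite{Dr1,GG}. Gromada and Po\v sta~\cite{GP} stated a real version of Lie's conjecture and showed that quotients of functions of the conjectured type always suffice. They also related intransitive realizations to families of subalgebras, extending the theorem of Guillemin and Sternberg~\cite{GS}. Special classes of polynomial algebras were described by Kantor and Patera~\cite{KP}, and primitive algebras of rational vector fields were studied in~\cite{CLPT}. We know of no earlier necessary and sufficient condition for a polynomial form.

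The difficulty is to remove denominators. Two familiar devices do not achieve this. One can adjoin the inverse of a denominator as a new variable, or embed an algebraic action into a linear one. Both give polynomial vector fields, but these reproduce the realization only on an invariant subvariety. Off that subvariety the commutation relations may fail or the isotropy subalgebras may change.

\section{Isotropy families and forms of realizations}

Let $K$ be $\R$ or $\C$, and let $A$ be an $m$-dimensional Lie algebra over $K$. A \emph{realization} is a homomorphism $R$ from $A$ to the analytic vector fields on a connected open set $M\subset K^n$. The same fields define a realization on $M\times K^k$, and we call the $k$ new variables \emph{inessential}.

\st{Definition.} A realization $R'$ is a \emph{form} of $R$ if, after inessential variables are added, an analytic diffeomorphism between nonempty open sets carries $R(v)$ to $R'(v)$ for all $v\in A$. The form is \emph{polynomial} or \emph{rational} if its coefficients are such.

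\medskip

This is the strong equivalence of~\cite{PBNL}. Automorphisms of $A$ preserve polynomiality, so weak equivalence would lead to the same results.

Let $r$ be the rank of $R$, that is, the generic dimension of $R(A)(x)$. The \emph{isotropy subalgebra} at $x$ is $h(x)=\{v\in A\mid R(v)(x)=0\}$. On the set where the rank is $r$, this defines an analytic map $h$ to the Grassmannian $\Gr$ of $(m-r)$-dimensional subspaces of $A$. Number a basis of $A$ so that $R(e_1),\dots,R(e_r)$ are generically independent, and write
\[
R(e_a)=\sum_{i=1}^r\lambda_a^i(x)\,R(e_i),\qquad a=r+1,\dots,m.
\]
The \emph{dependence coefficients} $\lambda_a^i$ are the coordinates of $h$ in a standard chart of $\Gr$.

Let $s$ be the generic rank of the map $h$. A small neighbourhood of a generic point is mapped submersively onto an $s$-dimensional submanifold $Z\subset\Gr$. We call each such $Z$ an \emph{isotropy family} of $R$. If $\varphi_t$ is the flow of $R(v)$ and $\ad v=[v,\cdot\,]$, then
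\begin{equation}\label{equiv}
h(\varphi_t x)=e^{-t\ad v}h(x).
\end{equation}

The following lemma is a version of the correspondence in~\cite{GP,GS}.

\st{Lemma 1.} \emph{Let $R_1$ and $R_2$ be realizations of constant rank whose isotropy maps $h_1$ and $h_2$ are submersions to the same submanifold $Z\subset\Gr$. Suppose that $h_1(x_1)=h_2(x_2)$. After the numbers of variables are equalized by inessential variables, a local diffeomorphism sending $x_1$ to $x_2$ carries $R_1$ to $R_2$.}

\pr By \eqref{equiv}, the fields $(R_1(v),R_2(v))$ are tangent to the manifold $W=M_1\times_Z M_2$. At each point of $W$ the two components vanish for the same elements $v$. These fields therefore span a foliation, and its tangent space $L$ at $w=(x_1,x_2)$ meets the kernels of both projections $T_wW\to T_{x_i}M_i$ trivially.

The two kernels have equal dimensions, so their images in $T_wW/L$ have a common complement. Take a union $\Gamma$ of local leaves that is a submanifold with $T_w\Gamma/L$ equal to this complement. Both projections $\Gamma\to M_i$ are local diffeomorphisms, and $\Gamma$ is the graph of the required map. \qed

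\st{Theorem 1.} \emph{For any realization $R$ of a finite-dimensional real or complex Lie algebra, the following conditions are equivalent.}
\begin{enumerate}\itemsep=0pt
\item[1)] \emph{$R$ has a polynomial form.}
\item[2)] \emph{$R$ has a rational form.}
\item[3)] \emph{There is a rational map $\sigma\colon K^s\dashrightarrow\Gr$ that takes a neighbourhood of $0$ diffeomorphically onto an isotropy family of $R$.}
\item[4)] \emph{The dependence coefficients of $R$ are rational functions of some local coordinates.}
\end{enumerate}

Over $\C$, condition 3) means that the Zariski closure of an isotropy family is a unirational variety of dimension $s$.

Most implications are immediate. Clearly 1) implies 2). Under 2) or 4), an isotropy family is the image of an open set under a rational submersion, and restriction to a suitable $s$-dimensional affine subspace gives 3). Under 3), take the components of $\sigma^{-1}\circ h$ as the first $s$ coordinates; this gives 4). The implication 3)~$\Rightarrow$~1) is proved in Section~4.

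\st{Corollary 1.} \emph{Every finite-dimensional Lie algebra of real or complex rational vector fields has a polynomial form. So does every realization of rank $\dim A$.}

\medskip

Throughout the paper, algebraic varieties, maps and bundles are defined over $K$. Regularity, codimension and the property of being a submersion everywhere refer to complex points. We use two published results.
\begin{itemize}\itemsep=0pt
\item[(U)] A connected linear algebraic group $G$ over $K$ is unirational over $K$ \cite[Theorem~18.2]{Bo}. After translations, there is thus a rational map $\pi\colon K^l\dashrightarrow G$ that is regular and submersive at $0$, with $\pi(0)=1$.
\item[(QS)] Algebraic vector bundles on an affine space over a field are trivial~\cite{Qu,Su}. Hence a subbundle of a trivial bundle is spanned by some of the columns of a polynomial matrix with polynomial inverse.
\end{itemize}

\st{Corollary 2.} \emph{Let $R$ be transitive with isotropy subalgebra $h_0$. Let $\mathfrak a$ be the smallest algebraic subalgebra of ${\rm Der}(A)$ containing $\ad A$. Then $R$ has a polynomial form if and only if}
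\[
\mathfrak a=\ad A+\{D\in\mathfrak a\mid Dh_0\subset h_0\}.
\]
\emph{This always holds if $A$ is reductive, perfect, nilpotent or algebraic.}

\pr By \eqref{equiv}, the isotropy families are open pieces of the orbit of $h_0$ under inner automorphisms. The Zariski closure of such a piece is invariant under $\ad A$. It is therefore the closure of the orbit of $h_0$ under the connected algebraic group with Lie algebra $\mathfrak a$. The displayed equality says that the two orbits have the same dimension, so it is necessary for 3). If it holds, then $u\mapsto\pi(u)h_0$, with $\pi$ from (U), is a rational submersion onto an isotropy family near $u=0$. For the algebras listed, $\mathfrak a=\ad A$. \qed

For the other transitive realizations we obtain the real version of Lie's conjecture from~\cite{GP}, up to inessential variables.

\st{Corollary 3.} \emph{Every real transitive realization has a form whose coefficients are polynomials in the coordinates $x_i$ and in functions $e^{cx_i}$, $\cos cx_i$, $\sin cx_i$ with $c\in\R$.}

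\pr Consider the ideal $B=[A,A]+h_0$. The linear Lie algebra $\ad[A,A]$ is algebraic, being a derived algebra \cite[Corollary~7.9]{Bo}. Its local orbit through $h_0$ coincides with that of $B$. By (U) and Theorem~1, the transitive realization of $B$ with isotropy $h_0$ has a polynomial form $R_1$. After conjugation, $R_1$ is valid near a point with isotropy $h_0$.

Let $a_1,\dots,a_k$ be a basis of $A$ modulo $B$, and put $g=\exp(\theta_1a_1)\cdots\exp(\theta_ka_k)$. Induce the local action from $B$ to $A$, using the section $g$. For $v\equiv\sum v_ia_i$ modulo $B$ this gives the vector field
\[
-\sum v_i\p_{\theta_i}+R_1\Bigl(\Ad(g^{-1})v-\sum v_i\,g^{-1}\p_{\theta_i}g\Bigr).
\]
Its coefficients have the stated type, and by Lemma~1 these fields are a form of the given realization. \qed

\section{Elimination of denominators}

We first present the realization on the leaf space of a rational foliation of an affine space. Lemma~2 arranges that the vector fields have no poles transverse to the leaves in codimension one. Lemma~3 removes the remaining singular set. Lemma~4 replaces the leaf space by an affine space.

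The first construction uses the dilation that occurs in Quillen's patching argument~\cite{Qu}. By a \emph{lift} of a vector field along a rational map we mean a regular vector field that is related to it wherever the map is defined.

\st{Lemma 2.} \emph{Let $G$ be a connected algebraic group of matrices. There is a rational map $\gamma\colon K^N\dashrightarrow G$, regular and submersive at $0$ with $\gamma(0)=1$, that has the following property. Outside an algebraic set of codimension at least two, every right-invariant vector field on $G$ has local lifts along $\gamma$.}

\pr Take $\pi$ from (U). Choose a polynomial $q$ with $q(0)\ne0$ such that $\pi$ is regular and submersive where $q\ne0$. Choose $e\ge1$ such that the matrices $q^e\pi$ and $q^e\pi^{-1}$ are polynomial. For $u,v,w\in K^l$ put
\[
v'=q(u)^{2e}v,\qquad c=\pi(u)\,\pi(v')\,\pi(u)^{-1},\qquad \gamma=c\,\pi(w).
\]
Let $q_1=q(u)$, $q_2=q(v')$ and $q_3=q(w)$. The matrices $\pi(v')^{\pm1}-1$ are divisible by $q_1^{2e}$ in $K[u,v,1/q_2]$. Hence $c$ is a regular map to $G$ wherever $q_2\neq0$, including the zeros of $q_1$.

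We lift the field $\dot g=\xi g$ on three open sets.
\begin{itemize}\itemsep=0pt
\item Where $q_2q_3\ne0$, the map $\gamma$ is regular and submersive in $w$, so lifts exist.
\item Where $q_1q_2\ne0$, the map $c$ is submersive in $v$. Lift $\dot c=\xi c$ and put $\dot w=0$.
\item Where $q_1q_3\ne0$, use the coordinates $(u,v',w)$. Put $\dot v'=0$, and lift the field along both $\pi(u)$ and $\pi(w)$. Then $\pi(v')$ and $\pi(u)^{-1}\pi(w)$ do not change, so $\dot\gamma=\xi\gamma$.
\end{itemize}
At every other point two of the $q_i$ vanish. The polynomials $q_1$ and $q_2$ have no common zero, and $q_3$ depends on different variables. These points therefore form a set of codimension at least two. \qed

Complements of algebraic sets of codimension two are dominated by affine spaces, by constructions of Gromov~\cite{Gro} and Winkelmann~\cite{Wi}. We need a dominating map without any critical points.

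\st{Lemma 3.} \emph{Let $\Sigma\subset\C^N$ be an algebraic set of codimension at least two, defined over $K$. There is a polynomial map $\tau\colon\C^{N'}\to\C^N\setminus\Sigma$ over $K$ that is a submersion everywhere and for which $\tau(K^{N'})$ is dense in $K^N$.}

\pr First let $\Sigma=\{(u,v)\in\C^{N-1}\times\C\mid c(u)=0,\ v=0\}$, where $dc\ne0$ on $\{c=0\}$. For $x,z\in\C^{N-1}$ and $y\in\C$ define $\tau$ by
\begin{equation}\label{step}
v=1+c(x)+c(x)^2y,\qquad u=x+vz.
\end{equation}
The form $dv=(1+2cy)\,dc+c^2dy$ vanishes nowhere. If $v\ne0$, varying $z$ gives all directions in $u$ with $v$ fixed, so $\tau$ is a submersion. If $v=0$, then $c(x)\ne0$ and $u=x$, so the image point is not in $\Sigma$. In this case $du=dx+z\,dv$ and $\p v/\p y\ne0$, so $\tau$ is again a submersion. Every $K$-point with $v\ne0$ is attained: choose $x$ with $c(x)\ne0$ and solve for $y$ and $z$.

The general case follows by induction on $N$. There is nothing to prove for empty $\Sigma$. Otherwise enlarge $\Sigma$ so that it has pure codimension two. After a generic linear change of coordinates over $K$, the projection $(x,t)\mapsto x\in\C^{N-1}$ maps $\Sigma$ birationally onto a hypersurface. Thus
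\[
\Sigma\subset\{f(x)=0,\ a(x)t=b(x)\},
\]
where $f$ is square-free and $a$ is coprime to $f$.

The set $\{f=a=0\}\cup\{f=0,\ df=0\}$ has codimension at least two in $\C^{N-1}$. Let $\tau'$ be the map given for it by induction, and put $c=f\circ\tau'$. Then $dc\ne0$ on $\{c=0\}$. By the Nullstellensatz there is a polynomial $a'$ over $K$ with $a'\cdot(a\circ\tau')\equiv1$ modulo $c$. The map
\[
(u,v)\mapsto\bigl(\tau'(u),\ v+a'(u)\,b(\tau'(u))\bigr)
\]
is a submersion with dense image on $K$-points. The preimage of $\Sigma$ lies in $\{c(u)=0,\ v=0\}$. It remains to compose with \eqref{step}. \qed

The last construction uses an affine bundle of complementary subspaces, as in Jouanolou's device~\cite{Jo}.

\st{Lemma 4.} \emph{Let $\mathcal H$ be an algebraic subbundle of the tangent bundle $T$ of the $N$-dimensional affine space. Let $\beta_v$, $v\in A$, be regular sections of $T/\mathcal H$. Suppose that near $p_0\in K^N$ there is an analytic submersion $\kappa$ with $\ker d\kappa=\mathcal H$ and $d\kappa(\beta_v)=R(v)$ for a realization $R$. Then $R$ has a polynomial form valid near $\kappa(p_0)$.}

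\pr Let $k$ be the corank of $\mathcal H$. By (QS) there is a polynomial matrix $(B(p)\ \ C(p))$ with polynomial inverse such that the $N-k$ columns of $C$ span $\mathcal H$. Let $B^*$ and $C^*$ be the corresponding blocks of rows of the inverse. In the basis given by $B$, each $\beta_v$ is a column of $k$ polynomials.

To a point $p$ and an $(N-k)\times k$ matrix $S$ we attach the affine $k$-plane
\[
\Lambda(p,S)=p+\im\bigl(B(p)+C(p)S\bigr),
\]
which is transverse to $\mathcal H$ at $p$. Consider the map $\Psi(p,S)=(\kappa(p),\Lambda(p,S))$. The manifold of affine $k$-planes has dimension $(k+1)(N-k)$, so the source and the target of $\Psi$ both have dimension $N+k(N-k)$.

Suppose that $d\Psi(\dot p,\dot S)=0$. Then $\dot p$ is parallel to $\Lambda$ and lies in $\mathcal H$, so $\dot p=0$. As the direction of $\Lambda$ is stationary, $\dot S=0$ as well. Hence $\Psi$ is a local diffeomorphism near $(p_0,0)$.

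Regard the coordinates of $\Lambda$ as inessential variables, and pull $R(v)$ back by $\Psi$. The point $p$ then moves inside the fixed plane $\Lambda$. The direction of this plane is $\im(B+CS)=\ker(C^*-SB^*)$. The resulting field is therefore
\[
\dot p=(B+CS)\beta_v,\qquad \dot S=-(C^*-SB^*)(\dot B+\dot CS),
\]
where $\dot B$ and $\dot C$ are the derivatives along $\dot p$. These fields are polynomial in $(p,S)$. They satisfy the commutation relations on an open set, and hence everywhere. \qed

\noindent{\it Proof of Theorem~1.} Assume 3), and let $Z$ be the isotropy family parametrized by $\sigma$. Its Zariski closure $\bar Z$ is an irreducible variety of dimension $s$ whose points are subalgebras. After moving the origin slightly we may assume that $\bar Z$ is smooth at $\sigma(0)$. Then $Z$ contains a neighbourhood of $\sigma(0)$ in $\bar Z(K)$.

By Ado's theorem we may regard $A$ as an algebra of matrices. Let $G$ be the identity component of the algebraic group of all invertible matrices whose conjugation preserves $A$ and $\bar Z$. By \eqref{equiv}, the Lie algebra of $G$ contains $A$. On the part of $G\times K^s$ where $\sigma$ is defined, consider the distribution and the vector fields
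\[
\mathcal H_0(g,y)=\{(g\eta,0)\mid\eta\in\sigma(y)\},\qquad \hat v(g,y)=(-vg,0),\quad v\in A.
\]
The distribution is involutive and invariant under left translations. The fields $\hat v$ therefore induce a realization $R_0$ on its local leaf space near $(1,0)$. The isotropy subalgebra of $R_0$ at the leaf through $(g,y)$ is $g\sigma(y)g^{-1}$. Near $(1,0)$ this is a submersion to $Z$. By Lemma~1, every germ of $R_0$ near $(1,0)$ is a form of $R$.

Put $F=\gamma\times{\rm id}\colon K^{N+s}\dashrightarrow G\times K^s$, with $\gamma$ from Lemma~2. The distribution $\mathcal H_1=(dF)^{-1}\mathcal H_0$ is given by a rational map to a Grassmannian. It thus extends to a subbundle outside a set of codimension at least two. Add to this set the exceptional set of Lemma~2, and call the union $\Sigma$.

Outside $\Sigma$ the fields $\hat v$ have local lifts along $F$. The difference of two lifts lies in $\mathcal H_1$ generically, and so wherever both are defined. The lifts therefore define regular sections of $T/\mathcal H_1$ on the complement of $\Sigma$.

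Now take $\tau$ from Lemma~3. Since $\tau$ is a submersion everywhere, $\mathcal H=(d\tau)^{-1}\mathcal H_1$ is a subbundle on the whole affine space, and $T/\mathcal H=\tau^*(T/\mathcal H_1)$. Our sections pull back to regular sections $\beta_v$. Choose a $K$-point $p_0$ with $\tau(p_0)$ close to $0$. Let $\kappa$ be $F\circ\tau$ followed by the projection to the leaf space of $\mathcal H_0$. Lemma~4 gives a polynomial form of $R_0$ near $\kappa(p_0)$, and hence a polynomial form of $R$. \qed

\section{Polynomial forms without additional variables}

\st{Theorem 2.} \emph{Let a connected complex linear algebraic group $G$ act on an irreducible unirational variety $X$ of dimension $n$. Then there is a dominant rational map $\phi\colon\C^n\dashrightarrow X$ under which all infinitesimal generators of the action pull back to polynomial vector fields.}

\medskip

By (U), this applies to $X=G/H$ for every algebraic subgroup $H$, whether or not $G/H$ is rational. The proof moves the poles to infinity along a one-parameter subgroup. This idea comes from the local structure theory of group actions and from invariant valuations~\cite{BLV,Kn}.

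\pr Write $\xi x$ for the value at $x$ of the vector field generated by $\xi\in\mathfrak g$. Let $\mathfrak g=\mathfrak l\oplus\mathfrak u$ be the decomposition into a reductive Levi factor and the Lie algebra of the unipotent radical. Let $\mathfrak u=\mathfrak u^1\supset\dots\supset\mathfrak u^{k+1}=0$ be the lower central series. Choose $\mathfrak l$-invariant subspaces $V_j$ with $\mathfrak u^j=V_j\oplus\mathfrak u^{j+1}$.

Fix a maximal torus of the Levi factor, with Lie algebra $\mathfrak t$. Choose a cocharacter $\chi_0$ that takes distinct values on the distinct weights of $\mathfrak g$, including zero, and order the weights by these values. Call a cocharacter \emph{admissible} if it gives the same strict order. The generators of the admissible cocharacters span $\mathfrak t$. Decompose $\mathfrak l=\mathfrak n^-\oplus\mathfrak t\oplus V_0$ according to the sign of the weight, and put
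\[
\mathfrak n=V_0\oplus\mathfrak u,\qquad \mathfrak b=\mathfrak t\oplus\mathfrak n.
\]
Denote by $V_{j\alpha}$ the subspace of weight $\alpha$ in $V_j$.

\smallskip
{\it Step 1: a slice.} The space $\mathfrak t_0=\{\xi\in\mathfrak t\mid\xi x\in\mathfrak nx\}$ is the projection to $\mathfrak t$ of the stabilizer of $x$ in $\mathfrak b$. It is thus the Lie algebra of a subtorus. There are only countably many subtori, so $\mathfrak t_0$ is the same for all generic $x$. Choose admissible cocharacters $\chi_1,\dots,\chi_a$ whose generators $H_1,\dots,H_a$ form a basis of $\mathfrak t$ modulo $\mathfrak t_0$. Let $H_0$ be the generator of $\chi_0$.

For $0\le j\le k$, the spaces
\[
S_{j\alpha}(x)=\Bigl\{\xi\in V_{j\alpha}\ \Big|\ \xi x\in\Bigl(\mathfrak u^{j+1}+\sum_{\beta>\alpha}V_{j\beta}\Bigr)x\Bigr\}
\]
define rational maps from $X$ to Grassmannians. Take a dominant rational map from an affine space to $X$. By Lemma~3 we may assume that its compositions with all the $S_{j\alpha}$ are regular everywhere. Restrict it to a generic affine subspace of dimension $d=n-\dim\mathfrak bx$, where $x$ is generic. This gives a map $\rho\colon\C^d\dashrightarrow X$ generically transverse to the spaces $\mathfrak bx$.

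By (QS), there are polynomial vectors $\varepsilon_i(y)\in V_{j\alpha}$ that form a basis modulo $S_{j\alpha}(\rho(y))$ for every $y\in\C^d$. Let $\alpha_i$ be the weight of $\varepsilon_i$, and let $I_j$ be the set of indices with $\varepsilon_i\in V_j$. For $i\in I_0$ we take $\varepsilon_i$ constant, which is possible because root spaces are one-dimensional.

For generic $y$ the vectors $\varepsilon_i\rho$, $H_b\rho$ $(1\le b\le a)$ and $\p\rho/\p y_c$ form a basis of the tangent space of $X$. Expand $\xi\rho$ in this basis for all $\xi\in\mathfrak g$, and let $J(y)$ be a common denominator of the coefficients. By construction, the expansions have two properties.
\begin{itemize}\itemsep=0pt
\item For $\xi\in V_{j\alpha}$, only the vectors $\varepsilon_i\rho$ occur, and either $i\in I_{j'}$ with $j'>j$, or $i\in I_j$ and $\alpha_i\ge\alpha$. The coefficients with $i\in I_j$ and $\alpha_i=\alpha$ are polynomial.
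\item For $\xi\in\mathfrak t$, the derivatives of $\rho$ do not occur, and the coefficients of the $H_b\rho$ are constant.
\end{itemize}

{\it Step 2: twisting the slice.} Put $z=(y,t_1,\dots,t_a)$ and
\[
\mu=\chi_0(J^2)\chi_1(t_1)\cdots\chi_a(t_a),\qquad p(z)=\mu\,\rho(y),\qquad D=Jt_1\cdots t_a.
\]
Write $\mu^\alpha$ for the value of the character $\alpha$ at $\mu$. If $\beta>\alpha$ are weights, then $\mu^{\beta-\alpha}$ is a polynomial divisible by $J^2$. For $\xi$ of weight $\alpha$ we have
\[
\xi p=\mu^{-\alpha}\mu_*(\xi\rho),\qquad H_bp=t_b\frac{\p p}{\p t_b},\qquad
\mu_*\frac{\p\rho}{\p y_c}=\frac{\p p}{\p y_c}-\frac2J\frac{\p J}{\p y_c}\,H_0p.
\]
The vectors $\varepsilon_ip$ and the derivatives of $p$ thus form a basis at a generic point. In the expansion
\[
\xi p=\sum_ic_i(\xi)\,\varepsilon_ip+dp\bigl(\delta(\xi)\bigr)
\]
all coefficients lie in $\C[z,1/D]$. We claim the following.
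\begin{itemize}\itemsep=0pt
\item[(a)] The vector field $\delta(\xi)$ is polynomial, it maps $D$ to a multiple of $D$, and it is zero for $\xi\in\mathfrak n$.
\item[(b)] For $i\in I_j$, the function $c_i(\xi)$ is polynomial if $\xi\in V_j$. It is zero if $\xi\in\mathfrak u^{j+1}$, or if $\xi\in V_{j\alpha}$ with $\alpha>\alpha_i$.
\item[(c)] For $i\in I_0$, the function $c_i(\xi)$ is polynomial for every $\xi\in\mathfrak g$.
\end{itemize}
For $\xi\in\mathfrak b$ of weight $\alpha$, the twist multiplies the coefficient of $\varepsilon_i$ by $\mu^{\alpha_i-\alpha}$, and the claims follow from Step~1. For $\xi\in\mathfrak n^-$ of weight $\alpha$, the whole expansion acquires the factor $\mu^{-\alpha}$, which is divisible by $J^2$. The coefficients of $\p p/\p y_c$ become polynomial multiples of $J$. The coefficients of $H_0p,\dots,H_ap$, and of $\varepsilon_ip$ for $i\in I_0$, become polynomial. Substituting the expansion of $H_0p$ proves the claims.

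\smallskip
{\it Step 3: unipotent coordinates.} Put
\[
w_j=\sum_{i\in I_j}x_i\varepsilon_i(y),\qquad g_0=\exp w_0,\qquad g_1=\exp(w_1+\dots+w_k),\qquad\phi=g_0g_1p(z).
\]
The map $\phi$ depends on $n$ variables, and its differential is invertible at $x=0$ for generic $z$. Fix $\xi\in\mathfrak g$, and denote differentiation along its pull-back by a dot. Put
\[
\eta=\Ad(g_0^{-1})\xi-g_0^{-1}\dot g_0,\qquad \theta=\Ad(g_1^{-1})\eta-g_1^{-1}\dot g_1.
\]
The equation $\dot\phi=\xi\phi$ reads $dp(\dot z)=\theta p$. Equivalently, $\dot z=\delta(\theta)$ and $c_i(\theta)=0$ for all $i$.

Let $P$ be the ring of polynomials in $z$ and the $x_i$ with $i\in I_0$. By (a), $\dot z=\delta(\Ad(g_0^{-1})\xi)$ has components in $P$, and $\dot D/D\in P$. For $i\in I_0$ the equations are
\[
c_i(g_0^{-1}\dot g_0)=c_i\bigl(\Ad(g_0^{-1})\xi\bigr).
\]
Here $g_0^{-1}\dot g_0=\sum\dot x_i(\varepsilon_i+\text{terms of higher weight})$. By (b) and (c), this system is unitriangular over $P$. Hence these $\dot x_i$, and the components of $\eta$, lie in $P$.

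Let $\eta_0$ be the component of $\eta$ in $\mathfrak l$. For $j\ge1$ we have
\[
\theta\equiv[\eta_0,w_j]-\dot w_j+F_j\pmod{\mathfrak u^{j+1}},
\]
where $F_j$ is a polynomial in $\eta$ and in the $w_{j'}$, $\dot w_{j'}$ with $j'<j$. Induction on $j$ gives, for $i\in I_j$,
\[
\dot x_i=\sum_{i'\in I_j}c_i\bigl([\eta_0,\varepsilon_{i'}]-\dot\varepsilon_{i'}\bigr)x_{i'}+f_i.
\]
The coefficients in the sum lie in $P$ by (b). The function $f_i$ is a polynomial over $P[1/D]$ in the variables with indices in $I_1\cup\dots\cup I_{j-1}$.

Finally, for $j=1,\dots,k$ in turn, replace the variables $x_i$, $i\in I_j$, by $D^{N_j}x_i$. Choose $N_j$ so large that each $D^{N_j}f_i$ is polynomial in the variables already introduced. The substitution adds to the linear part only the scalar $N_j\dot D/D\in P$. The same exponents can be used for all $\xi$ in a basis of $\mathfrak g$, and all the fields are then polynomial. \qed

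\section{Examples}

\st{Example 1: an additional variable can be necessary.} Consider the transitive realization
\[
\p_1,\quad \p_2+x_1\p_3,\quad \p_3,\quad \p_4,\quad e^{x_1}\p_4,\quad e^{x_2}\p_4.
\]
Its nonzero dependence coefficients $t_1=e^{x_1}$ and $t_2=e^{x_2}$ are functionally independent. By Lemma~1 it has the following polynomial form in five variables:
\[
t_1\p_{t_1}+\p_5,\quad t_2\p_{t_2}+x_5\p_3,\quad \p_3,\quad \p_4,\quad t_1\p_4,\quad t_2\p_4.
\]

In four variables it does not even have a rational form. In such a form $t_1$ and $t_2$ would be rational, and so would the coframe dual to the first four fields. This coframe contains $\omega=dx_3-x_1dx_2$, and
\[
-d\omega=\frac{dt_1\wedge dt_2}{t_1t_2}.
\]
Restrict $\omega$ to a generic plane, and take its trace to the field $\C(t_1,t_2)$. This shows that $dt_1\wedge dt_2/(t_1t_2)$ has a rational primitive in $t_1,t_2$. But the integral of this form over any torus $|t_1|=c_1$, $|t_2|=c_2$ is nonzero, and some such torus avoids the poles of the primitive. This is a contradiction.

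\st{Example 2: the degree cannot be bounded.} The isotropy subalgebras of $\langle\p_x,x\p_x,x^2\p_x\rangle$ are Borel subalgebras of $sl(2,K)$. In a finite-dimensional module, a vector annihilated by a Borel subalgebra is annihilated by the whole algebra. Homogenizing an affine action, we see that this realization has no form of degree at most one.

Next consider $\langle\p_1,x_2\p_1,x_2^k\p_1\rangle$ with $k\ge2$. In a polynomial form, suitable components $f_1,f_2,f_3$ of the three fields satisfy $f_3/f_1=(f_2/f_1)^k$, where $f_2/f_1$ is not constant. If $f_2/f_1=a/b$ in lowest terms, then $a^k$ divides $f_3$ and $b^k$ divides $f_1$. So every polynomial form has degree at least $k$.

\section{Comparison with the tables of \cite{PBNL}}

We use the numbering of Tables~2--6 in the arXiv version of~\cite{PBNL} and take all parameter-functions to be analytic.

In each entry with parameter-functions, the dependence coefficients are birationally equivalent to the following data: the arguments of these functions, their values, and possibly some further free coordinates. Such an entry has a polynomial form exactly when an open piece of the graph of its parameter-functions has a rational parametrization. For functions of one variable, this means that the graph lies on an algebraic curve of genus zero. Thus $R(3A_1,5,\varphi)$ has a polynomial form for $\varphi=\sqrt{1+x_2^2}$ and has none for $\varphi=\sqrt{1+x_2^3}$.

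For the entries in Table~1, the dependence coefficients trace a plane curve, which is shown up to a birational transformation of the plane. The last column follows from Theorem~1.

\begin{center}\small
{\bf Table 1.} Entries without parameter-functions that can fail to have a polynomial form

\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Algebra & $N$ & Curve & Form exists\\
\hline
$A_{3.2}\oplus A_1$ & 5, 9 & $(t,e^t)$ & never\\
$A_{3.4}^a\oplus A_1$ & 5, 9 & $(t,t^a)$ & iff $a\in\Q$\\
$A_{3.5}^b\oplus A_1$ & 5, 8 & $e^{bt}(\cos t,\sin t)$ & iff $b=0$\\
$A_{4.2}^b$, $b\ne1$ & 7, 8 & $(t,e^t)$ & never\\
$A_{4.3}$ & 5 ($\varepsilon=1$), 8 & $(t,e^t)$ & never\\
$A_{4.5}^{a,b,1}$, $a<b<1$ & 5 ($\varepsilon_1=\varepsilon_2=1$), 7 & $(t,t^\nu)$, $\nu=\frac{1-b}{1-a}$ & iff $\nu\in\Q$\\
$A_{4.6}^{a,b}$ & 4 ($\varepsilon=1$), 6 & $e^{(a-b)t}(\cos t,\sin t)$ & iff $a=b$\\
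\hline
\end{tabular}
\end{center}

Every other entry of~\cite{PBNL} has a polynomial form. The transitive realizations of $so(3)$ and $so(3)\oplus A_1$ are covered by Corollary~2. Each remaining entry is either polynomial already, or its nonconstant dependence coefficients are functionally independent and can be taken as coordinates.

\section{Conclusion}

Whether a realization has a polynomial form depends only on its isotropy family. This family can be read off from the vector fields by linear algebra, without integrating any differential equation. The criterion is the same over $\R$ and $\C$, and for transitive and intransitive realizations.

We have not determined the least number of variables of a polynomial form. The construction of Section~4 adds many variables, and Example~1 shows that at least one can be needed. We also do not know whether Theorem~2 holds for compact real groups, since its proof uses a split maximal torus. Finally, the questions of~\cite{PBNL} on which realizations have a \emph{linear} form, and in how many variables, are not settled here.

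\end{document}
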